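\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dV}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Case's Obata--V\'etois theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Case showed that a closed conformally Einstein manifold of dimension $n \geq 3$ with nonnegative scalar curvature is Einstein whenever $Q + a\sigma_2$ is constant for some $a$ in an explicit interval.
 We prove this, in every dimension and on the whole interval, by a shorter computation consisting of two integrations by parts and the arithmetic--geometric mean inequality.
 The Hessian of the scalar curvature, the Ricci identity, and the search for an auxiliary tensor all disappear from the argument.
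\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

By a theorem of Obata~\cite{Obata}, the only metrics of constant scalar curvature in the conformal class of a closed Einstein manifold are Einstein.
We recall the proof in the form that we will imitate.
Let $P$ be the Schouten tensor of $(M^n,g)$, let $J$ be its trace, and let $E$ be its trace-free part.
The metric $u^{-2}g$, $u>0$, is Einstein exactly when
\begin{equation}
 \label{eqn:scale}
 \nabla^2 u = \rho g - uP , \qquad \rho := \frac{\lv\nabla u\rv^2 + \lambda}{2u} ,
\end{equation}
for some constant $\lambda$.
Testing $J$ against $\Delta u$ and using the Bianchi identity gives
\begin{equation*}
 -\int_M J\Delta u \dvol = \frac{n}{n-1}\int_M u\lv E\rv^2 \dvol ,
\end{equation*}
so $E$ vanishes if $J$ is constant.

Fourth-order versions of this theorem concern the invariants $I_a := Q + a\sigma_2$, $a \in \mathbb{R}$, where
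\begin{equation*}
 Q := -\Delta J - 2\lv P\rv^2 + \frac{n}{2}J^2 , \qquad \sigma_2 := \frac{1}{2}\left( J^2 - \lv P\rv^2 \right) .
\end{equation*}
Gursky~\cite{Gursky} treated certain values of $a$ on the four-sphere, and V\'etois~\cite{Vetois} treated $a=0$ on all closed Einstein manifolds of positive scalar curvature.
The purpose of this note is to give a short proof of the following generalization, due to Case~\cite[Theorem~1.1]{Case}.

\begin{theorem}
 \label{main-thm}
 Fix $n \geq 3$ and a real number $a$ such that
 \begin{equation}
  \label{eqn:range}
  \left\lvert a - \frac{n^2-7n+8}{2(n-1)} \right\rvert \leq \frac{\sqrt{n^4+2n^3-3n^2}}{2(n-1)} .
 \end{equation}
 If $(M^n,g)$ is closed and conformally Einstein, $J \geq 0$, and $I_a$ is constant, then $g$ is Einstein.
\end{theorem}

Case excludes the endpoints of the interval when $J=0$.
Li and Wei~\cite{LiWei} showed that this is unnecessary, and they also slightly enlarged the interval.

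Both earlier proofs of Theorem~\ref{main-thm} rest on one integral identity, Equation~\eqref{eqn:identity} below, and most of their work goes into deriving it.
Case~\cite[Lemma~3.2]{Case} computes the divergences of three symmetric tensors, one of them built from $\nabla^2J$, and then forms a suitable linear combination of the three resulting integral formulas.
Li and Wei~\cite[Theorem~2.1]{LiWei} recognized the identity as a formula for $\int \lp \nabla I_a, \nabla u\rp \dvol$.
Following Gursky, they obtain it by pairing Equation~\eqref{eqn:scale} with $\nabla^2J$.
They then remove the Hessians again by three integrations by parts and the Ricci identity, before bringing in the equation for $I_a$ and a weighted form of Obata's formula.

Recently Wu~\cite[Theorem~A]{Wu} found a different short argument, based on comparing $J$ with its minimum, which covers all $a \geq -4$ in positive Einstein conformal classes of dimension $n \geq 4$.
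We do not improve on his result in those dimensions.
However, his argument needs the coefficient of $J^2$ in Equation~\eqref{eqn:Ia} to be nonnegative.
This fails when $n=3$ and $-1-\frac{3\sqrt{3}}{2} \leq a < -\frac{5}{2}$, so it does not yield all of Theorem~\ref{main-thm}.

Our proof tests $I_a$ against $\Delta u$, just as $J$ was tested above.
The only new kind of term is $\int \Delta J \, \Delta u \dvol$, and the point is that it can be evaluated directly.
Indeed, $\Delta u = n\rho - uJ$, and differentiating the definition of $\rho$ gives
\begin{equation}
 \label{eqn:drho}
 \nabla\rho = -P(\nabla u) .
\end{equation}
Thus $\nabla\Delta u$ is known pointwise, and there is no reason to introduce $\nabla^2J$ or to commute derivatives.

The simplification lies in this derivation; the identity that it produces is not new.
Equation~\eqref{eqn:drho} is also classical, being one component of the statement that an Einstein scale determines a parallel tractor~\cite{BEG}.
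The use of $J$ as a weight in Obata's formula and the concluding estimate are taken from~\cite{Case,LiWei}.

Section~\ref{sec:identities} records the two pointwise formulas that we need, and Section~\ref{sec:proof} deduces Theorem~\ref{main-thm} from them.

\section{Two Riemannian identities}
\label{sec:identities}

Manifolds are smooth and connected.
We write $\delta$ for the divergence, so that $\Delta = \delta\nabla$, and we set
\begin{equation*}
 J := \frac{R}{2(n-1)} , \qquad P := \frac{1}{n-2}\left( \Ric - Jg \right) , \qquad E := P - \frac{J}{n}g .
\end{equation*}
We use two textbook facts~\cite[Chapter~1]{Besse}: the contracted Bianchi identity $\delta E = \frac{n-1}{n}\nabla J$, and the transformation law
\begin{equation*}
 P^{u^{-2}g} = P + u^{-1}\nabla^2u - \frac{1}{2}u^{-2}\lv\nabla u\rv^2 g .
\end{equation*}
By the first, $g$ is Einstein if and only if $E=0$, in which case $J$ is constant.
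By the second, the Einstein condition $P^{u^{-2}g} = \frac{\lambda}{2}u^{-2}g$ is Equation~\eqref{eqn:scale}.
Its trace is
\begin{equation}
 \label{eqn:trace}
 \Delta u = n\rho - uJ .
\end{equation}
Since $\lv P\rv^2 = \lv E\rv^2 + \frac{1}{n}J^2$, the definition of $I_a$ reads
\begin{equation}
 \label{eqn:Ia}
 I_a = -\Delta J - \frac{s}{2}\lv E\rv^2 + \frac{1}{2}\left( n-4+\frac{n-1}{n}s \right)J^2 , \qquad s := a+4 .
\end{equation}

\begin{lemma}
 \label{pointwise}
 Let $(M^n,g)$, $n \geq 3$, be a Riemannian manifold, and let $u>0$ solve Equation~\eqref{eqn:scale} for a constant $\lambda$.
 Then
 \begin{align}
  \label{eqn:gradient} -\nabla\Delta u & = u\nabla J + 2J\nabla u + nE(\nabla u) , \\
  \label{eqn:weighted} \delta\bigl( JE(\nabla u) \bigr) & = \frac{n-1}{n}J\lp\nabla J,\nabla u\rp + E(\nabla J,\nabla u) - uJ\lv E\rv^2 .
 \end{align}
\end{lemma}

\begin{proof}
 Differentiating $2u\rho = \lv\nabla u\rv^2 + \lambda$ gives
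 \begin{equation*}
  u\nabla\rho + \rho\nabla u = \nabla^2u(\nabla u) = \rho\nabla u - uP(\nabla u) ,
 \end{equation*}
 which is Equation~\eqref{eqn:drho}.
 Hence $-n\nabla\rho = nE(\nabla u) + J\nabla u$, and Equation~\eqref{eqn:gradient} follows by taking the gradient of Equation~\eqref{eqn:trace}.
 Equation~\eqref{eqn:weighted} is the product rule, combined with the Bianchi identity and $\lp E,\nabla^2u\rp = -u\lv E\rv^2$.
\end{proof}

\section{Proof of Theorem~\ref{main-thm}}
\label{sec:proof}

We first rewrite the hypothesis on $a$.
Set $b := s - \frac{n}{n-1}$ and $t := (n-1)s$.
Then $(n-1)^2(b^2-ns) = t^2 - n(n+1)t + n^2$, a quadratic in $t$ with roots $\frac{1}{2}\bigl( n^2+n \pm \sqrt{n^4+2n^3-3n^2} \bigr)$.
Since $a = \frac{t}{n-1}-4$, Condition~\eqref{eqn:range} says precisely that
\begin{equation}
 \label{eqn:range-s}
 b^2 \leq ns .
\end{equation}
In particular $s>0$, because $b$ and $s$ cannot both vanish.

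\begin{proof}[Proof of Theorem~\ref{main-thm}]
 Choose $u>0$ and $\lambda$ as in Equation~\eqref{eqn:scale}.
 By Equation~\eqref{eqn:trace} and the assumption $J \geq 0$,
 \begin{equation*}
  \delta\left( u^{-n}\nabla u \right) \leq \frac{n}{2}u^{-n-1}\left( \lambda - \lv\nabla u\rv^2 \right) .
 \end{equation*}
 If $\lambda \leq 0$, then integrating shows that $u$ is constant, and so $g$ is Einstein.
 We may therefore assume that $\lambda>0$.

 As $I_a$ is constant, $\int_M I_a\Delta u \dvol = 0$.
 Inserting Equation~\eqref{eqn:Ia} and integrating by parts gives
 \begin{equation*}
  0 = \int_M \left( -\lp\nabla J,\nabla\Delta u\rp + \frac{s}{2}\lv E\rv^2\Delta u + \Bigl( n-4+\frac{n-1}{n}s \Bigr)J\lp\nabla J,\nabla u\rp \right) \dvol .
 \end{equation*}
 Substitute Equations~\eqref{eqn:gradient} and~\eqref{eqn:trace}.
 Since $n-2+\frac{n-1}{n}s = \frac{n-1}{n}(n+b)$, the result is
 \begin{multline*}
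  0 = \int_M \Bigl( u\lv\nabla J\rv^2 + nE(\nabla J,\nabla u) + \frac{s}{2}(n\rho-uJ)\lv E\rv^2 \\
   + (n+b)\frac{n-1}{n}J\lp\nabla J,\nabla u\rp \Bigr) \dvol .
 \end{multline*}
 By Equation~\eqref{eqn:weighted}, we may replace $\frac{n-1}{n}J\lp\nabla J,\nabla u\rp$ under the integral sign by $uJ\lv E\rv^2 - E(\nabla J,\nabla u)$.
 Writing out $\rho$, we arrive at
 \begin{equation}
  \label{eqn:identity}
  \begin{split}
   0 & = \int_M \left( u\lv\nabla J\rv^2 - bE(\nabla J,\nabla u) + \frac{ns}{4u}\lv\nabla u\rv^2\lv E\rv^2 \right) \dvol \\
   & \quad + \int_M \left( \Bigl( \frac{n(n-2)}{n-1} + \frac{s}{2} \Bigr)uJ + \frac{ns\lambda}{4u} \right)\lv E\rv^2 \dvol .
  \end{split}
 \end{equation}

 By the Cauchy--Schwarz and arithmetic--geometric mean inequalities, the first integrand is at least $\bigl( \sqrt{ns} - \lv b\rv \bigr)\lv E\rv\,\lv\nabla J\rv\,\lv\nabla u\rv$.
 This is nonnegative by Condition~\eqref{eqn:range-s}.
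 In the second integrand the coefficient of $\lv E\rv^2$ is positive, because $s>0$, $\lambda>0$, and $J \geq 0$.
 Hence $E=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BEG}
T.~N. Bailey, M.~G. Eastwood, and A.~R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), no.~4, 1191--1217.

\bibitem{Besse}
A.~L. Besse, \emph{Einstein manifolds}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~10, Springer-Verlag, Berlin, 1987.

\bibitem{Case}
J.~S. Case, \emph{The Obata--V\'etois argument and its applications}, J. Reine Angew. Math. \textbf{815} (2024), 23--40. arXiv:2309.12431.

\bibitem{Gursky}
M.~J. Gursky, \emph{Uniqueness of the functional determinant}, Comm. Math. Phys. \textbf{189} (1997), no.~3, 655--665.

\bibitem{LiWei}
M.~Li and J.~Wei, \emph{A remark on Case--Gursky--V\'etois identity and its applications} (2024). arXiv:2410.09393.

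\bibitem{Obata}
M.~Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geometry \textbf{6} (1971/72), 247--258.

\bibitem{Vetois}
J.~V\'etois, \emph{Uniqueness of conformal metrics with constant Q-curvature on closed Einstein manifolds}, Potential Anal. \textbf{61} (2024), no.~3, 485--500.

\bibitem{Wu}
W.~Wu, \emph{A sharp threshold for mixed $Q$-curvature rigidity}, preprint (2026). arXiv:2609.10527.

\end{thebibliography}

\end{document}
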